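\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\parag}[1]{\medskip\noindent{\bf #1}}

\title{\bf Ranking with Fairness Constraints by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rankings can be kept diverse by limiting, for every $k$, how many items with each sensitive property appear in the top $k$ positions. Celis, Straszak and Vishnoi showed that if every item has at most $\Delta$ properties and items are abundant, then one can find in linear time a ranking that has a $\frac{1}{\Delta+2}$ fraction of the optimal value and exceeds no limit by more than a factor of $2$. The known proofs rest on an exchange argument for laminar matroids. We give a simpler algorithm, which keeps one counter per property, and analyze it by a one-paragraph count that uses no matroids, exchanges or induction. We also give short proofs of the two exact results of the same authors for $\Delta=1$. One of them shows that the linear programming relaxation remains exact when lower bounds are added.
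\end{abstract}

\section{Introduction}

A search engine or a news feed must choose $n$ out of $m$ items and put them in order. If value is the only criterion, a single group of items may take all the top positions. Celis, Straszak and Vishnoi \cite{CSV18} proposed to prevent this by bounding the number of items of each group in every prefix of the ranking. When groups overlap, the resulting problem contains hypergraph matching. Their main algorithmic result \cite[Theorems 3.4 and 9.1]{CSV18} is a $(\Delta+2)$-approximation, where $\Delta$ is the largest number of groups containing one item. This ratio does not grow with the number of constraints.

Their algorithm scans item--position pairs from heaviest to lightest, keeps each pair that violates no constraint, and then fills the gaps. The analysis considers, for every $t$, the best solution containing the first $t$ pairs kept. It converts each such solution into a candidate for the next by an exchange in up to $\Delta$ laminar matroids, and sums the losses. Sankar, Louis, Nasre and Nimbhorkar \cite{SLNN21} later recovered the guarantee of the greedy phase from a more general theorem, also proved by induction and laminar exchanges.

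The exchanges are needed because the greedy test depends on where the earlier items were placed. We use a stricter test that ignores this. An item may take position $j$ only if, for each of its groups, the \emph{total} number of members placed so far is below the bound for the top $j$ positions. This test rejects some feasible pairs. In return, each rejection of an optimal pair can be blamed on one specific accepted pair, and the theorem follows by counting.

\section{Our Model}

We use the notation of \cite{CSV18}. There are $m$ items, $n\le m$ positions and $p\ge1$ properties $P_1,\dots,P_p\subseteq[m]$. Put $T_i:=\{\ell: i\in P_\ell\}$ and $\Delta:=\max_i|T_i|$. A \emph{cell} is a pair $(i,j)\in[m]\times[n]$, and its weight $W_{ij}$ is the value of item $i$ at position $j$. Let $\Omega$ be the set of non-negative $m\times n$ matrices with row sums at most $1$ and column sums equal to $1$. A \emph{ranking} is an integral point of $\Omega$. Given non-negative integers $L_{k\ell}$ and $U_{k\ell}$, the problem is to maximize $W(x):=\sum_{i,j}W_{ij}x_{ij}$ over rankings $x$ subject to
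\begin{equation}\label{eq:fair}
L_{k\ell}\le\sum_{i\in P_\ell}\sum_{j\le k}x_{ij}\le U_{k\ell}\qquad\text{for all }k\in[n],\ \ell\in[p].
\end{equation}
We write $\OPT$ for the optimum. The general problem is called (LU), and the case $L=0$ is called (U). The \emph{LP relaxation} allows every $x\in\Omega$ that satisfies \eqref{eq:fair}.

We take $U_{k\ell}$ and $L_{k\ell}$ to be non-decreasing in $k$, with $U_{0\ell}=L_{0\ell}=0$. Replacing them by $\min_{k'\ge k}U_{k'\ell}$ and $\max_{k'\le k}L_{k'\ell}$ achieves this without changing the feasible set. Let $S_k:=\{\ell:U_{k\ell}\ge U_{k-1,\ell}+1\}$. The \emph{abundance} condition of \cite{CSV18} is\footnote{Monotonicity of $U$ is implicit in this condition. Without it, take $n=2$, four items split equally between two properties, $(U_{11},U_{12})=(1,0)$ and $(U_{21},U_{22})=(0,1)$. Then \eqref{eq:ab} holds, but no ranking satisfies even the doubled bounds.}
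\begin{equation}\label{eq:ab}
\text{for every $k\in[n]$, at least $n$ items $i$ satisfy $T_i\subseteq S_k$.}
\end{equation}
We call $W$ \emph{Monge} if it is non-increasing in both indices and $W_{ij}+W_{i'j'}\ge W_{ij'}+W_{i'j}$ whenever $i<i'$ and $j<j'$.

For the linear-time claims, the input consists of the item--property incidence matrix and the entries of $U$ and $W$, written as binary integers. Its length is $N\ge mn+(m+n)p$, and the machine is a RAM with words of $\Omega(\log N)$ bits.

\section{Our Results}

The first statement is the main theorem of \cite{CSV18}.

\begin{theorem}[$(\Delta+2)$-approximation; see Theorems \ref{thm:ratio} and \ref{thm:time}]\label{thm:main}
For problem (U) with arbitrary weights $W\ge0$, under condition \eqref{eq:ab}, one can find in linear time a ranking $x$ such that
\begin{equation}\label{eq:goal}
W(x)\ge\frac{\OPT}{\Delta+2}\qquad\text{and}\qquad \sum_{i\in P_\ell}\sum_{j\le k}x_{ij}\le 2U_{k\ell}\quad\text{for all }k,\ell.
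\end{equation}
\end{theorem}

The words ``linear time'' need care. The proof in \cite{CSV18} ends by stating the bound $O((m+n)p)$, which leaves out the cost of reading $W$. That cost is unavoidable for general weights. Take $p=1$, $P_1=\emptyset$ and $W=0$. An algorithm that reads fewer than $mn-n$ weights leaves some cell both unread and unused, and it fails when that weight is changed to $1$.

Our algorithm runs in deterministic time linear in the size of the integer program \eqref{eq:fair}, and this is $O(N)$ for every fixed $\Delta$. A randomized implementation, which never errs, runs in expected time $O(N)$ with a constant independent of $\Delta$.

Counting also gives short proofs of the results for disjoint properties. The next statement is \cite[Theorem 3.3]{CSV18}.

\begin{theorem}[$\Delta=1$, upper bounds]\label{thm:U}
Let $\Delta=1$ and let $W$ be Monge. If the LP relaxation of (U) is feasible, then it has an integral optimal solution. Given the property of each item, a greedy algorithm finds one in time $O(m+np)$.
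\end{theorem}

The last statement contains \cite[Theorem 3.2]{CSV18}, which gives time $\widetilde O(n^2m)$. It also shows that the relaxation is exact for (LU), an extension that was left open there.

\begin{theorem}[$\Delta=1$, lower and upper bounds]\label{thm:LU}
Let $\Delta=1$ and let $W$ be Monge. If the LP relaxation of (LU) is feasible, then it has an integral optimal solution, and one can be found with $O(n^2m)$ arithmetic operations.
\end{theorem}

\section{Other Related Work}

The exchange proofs in \cite{CSV18,SLNN21} belong to the theory of greedy algorithms for independence systems \cite{Jen76,KH78,Mes06}. We use none of its results. Our charging step is the folklore analysis of greedy weighted set packing (see, e.g., \cite{CH01}). The numbered tokens below were suggested by the classical fact that capacities on a chain of sets define a transversal matroid \cite{Cra65,FO17}. The gap-filling step is essentially that of \cite{CSV18}. What we add for Theorem~\ref{thm:main} is the counter test, which lets the set packing argument apply directly, and the running time analysis.

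For $\Delta=1$, the greedy algorithm is that of \cite{CSV18}, and Lemma~\ref{lem:monge} is the standard summation by parts for Monge matrices (see \cite{BKR96}). Garc\'ia-Soriano and Bonchi \cite{GB21} exploit the fact that this greedy algorithm depends only on the order of the items. Ando and Yokoi \cite{AY26} prove that, under flag matroid constraints, a greedy ranking is extremal in the Bruhat order. For permutations, this is the order compared in Lemma~\ref{lem:monge}. Giving each item a window of positions and solving a matching problem is an idea used by Wei, Islam, Schieber and Basu Roy \cite{WISB22} for proportional constraints.

\subsection*{Organization of the rest of the paper}
Section~\ref{sec:over} outlines the arguments. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:one}, which is independent of it, proves Theorems~\ref{thm:U} and~\ref{thm:LU}. Section~\ref{sec:disc} lists what remains open.

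\section{Proof Overviews}\label{sec:over}

\parag{Overview of the proof of Theorem~\ref{thm:main}.}
Give each property tokens numbered $1,2,\dots$, where token $r$ of property $\ell$ is valid at position $j$ if $r\le U_{j\ell}$. A cell needs its item, its position and one valid token for each property of its item, so it needs at most $\Delta+2$ things. The algorithm hands out tokens in order of acceptance, and the optimal ranking uses them in order of position. An optimal cell is rejected only if something it uses has already gone to a cell at least as heavy.

\parag{Overview of the proofs of Theorems~\ref{thm:U} and~\ref{thm:LU}.}
A Monge objective can only increase when more of the best $a$ items lie in the top $k$ positions, for all $a$ and $k$. With upper bounds alone, the greedy ranking maximizes all these counts at once, even among fractional solutions. With both kinds of bounds, we give token $r$ of each property to its $r$th best item. This confines every item to a window of positions and leaves an assignment problem.

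\section{A $(\Delta+2)$-Approximation Algorithm}\label{sec:main}

\subsection{The algorithm and its guarantee}

\begin{enumerate}
\item Set $c_\ell:=0$ for every property $\ell$. Scan the cells in non-increasing order of weight. \emph{Accept} $(i,j)$ if item $i$ and position $j$ are both unused and
\[
c_\ell<U_{j\ell}\quad\text{for all }\ell\in T_i .
\]
In that case place $i$ at position $j$, and add $1$ to $c_\ell$ for each $\ell\in T_i$.
\item Fill each empty position $k$ with an unused item $i$ such that $T_i\subseteq S_k$.
\end{enumerate}

\begin{theorem}\label{thm:ratio}
If $W\ge 0$ and \eqref{eq:ab} holds, this algorithm outputs a ranking that satisfies \eqref{eq:goal}.
\end{theorem}

\begin{proof}
While a position is empty, fewer than $n$ items are in use, so Step 2 succeeds by \eqref{eq:ab}.

A \emph{token} is an item, a position, or a pair $(\ell,r)$. An accepted cell $(i,j)$ \emph{holds} item $i$, position $j$ and, for each $\ell\in T_i$, the token $(\ell,r)$ where $r$ is the value of $c_\ell$ just after the acceptance. Each accepted cell holds at most $\Delta+2$ tokens, and no token is held twice. At every moment the tokens $(\ell,1),\dots,(\ell,c_\ell)$ are held.

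\emph{Constraints.} If an accepted cell $(i,j)$ with $j\le k$ holds $(\ell,r)$, then $r\le U_{j\ell}\le U_{k\ell}$. So Step~1 puts at most $U_{k\ell}$ items of $P_\ell$ in the top $k$ positions. Step 2 puts an item of $P_\ell$ at position $j$ only if $U_{j\ell}\ge U_{j-1,\ell}+1$, and this holds for at most $U_{k\ell}$ positions $j\le k$. The total is at most $2U_{k\ell}$.

\emph{Value.} Fix an optimal ranking. Each of its cells $(i,j)$ \emph{requests} item $i$, position $j$ and, for each $\ell\in T_i$, the token $(\ell,r)$ where $r$ is the number of items of $P_\ell$ in the top $j$ positions of this ranking. No token is requested twice, and $1\le r\le U_{j\ell}$ by feasibility. Just after $(i,j)$ is scanned, some token it requests is held. Indeed, either $i$ or $j$ is then in use, or the cell was rejected because $c_\ell\ge U_{j\ell}\ge r$ for some $\ell\in T_i$, in which case $(\ell,r)$ is held. Charge $(i,j)$ to the holder of such a token. The holder was scanned no later than $(i,j)$, so it weighs at least $W_{ij}$. An accepted cell is charged at most once for each token it holds. Hence $\OPT$ is at most $\Delta+2$ times the weight of the accepted cells, and Step 2 adds non-negative weight.
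\end{proof}

This algorithm differs from the one in \cite{CSV18}. Suppose items $1$ and $2$ share the only property, with $U_{11}=1$ and $U_{21}=2$. After accepting $(1,2)$, Step 1 rejects $(2,1)$, although the two cells together are feasible.

\subsection{Running time}

\begin{theorem}\label{thm:time}
A ranking satisfying \eqref{eq:goal} can be found
\begin{enumerate}
\item[(a)] deterministically in time $O(N+n\sum_i|T_i|)$, and
\item[(b)] by a randomized algorithm that never errs, in expected time $O(N)$.
\end{enumerate}
\end{theorem}

The constraints \eqref{eq:fair} with $k=n$ already have $n\sum_i|T_i|$ non-zero coefficients, so (a) is linear in the size of the integer program. Part (b) matters only when $\Delta$ is unbounded.

\begin{proof}
(a) Sort the cells in time $O(N)$ by grouping the weights by bit length and radix sorting each group. Compute the sets $S_k$, and then cap the entries of $U$ at $n$, which does not affect Step 1. Each of the two steps looks at each cell $(i,j)$ at most once and spends $O(1+|T_i|)$ time on it.

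(b) Stop Step 1 once $s:=\lceil n/(\Delta+2)\rceil$ cells have been accepted. If this happens, the unscanned optimal cells are no heavier than any accepted cell. Since $s(\Delta+2)\ge n$, they too can be charged to accepted cells, with at most $\Delta+2$ charges per cell in total. So \eqref{eq:goal} still holds.

For each $\ell$ maintain the first position $f_\ell$ with $U_{f_\ell\ell}>c_\ell$, taking $f_\ell=n+1$ if there is none. These pointers only advance, at a total cost of $O(np)$. The counter test for $(i,j)$ now reads $j\ge e_i:=\max(\{1\}\cup\{f_\ell:\ell\in T_i\})$ and takes constant time. Computing all the $e_i$ initially and after each acceptance costs $O(sm(\Delta+1))=O(mn+mp)$.

In Step 2, draw items uniformly at random until a suitable one appears. When $u$ positions are empty, $n-u$ items are in use, so at least $u$ items are suitable by \eqref{eq:ab}. The expected total number of draws is therefore at most $\sum_{u=1}^n m/u=O(m\log(n+1))$. With sets stored as bit vectors, testing $T_i\subseteq S_k$ takes time $O(1+p/\log(n+1))$. So Step 2 takes expected time $O(mn+mp)$.
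\end{proof}

\section{Algorithms for $\Delta=1$}\label{sec:one}

Give the items without a property a new property with bounds $0$ and $k$ at position $k$, so that the sets $P_\ell$ partition $[m]$. For a matrix $x$ write $x[a,k]:=\sum_{i\le a}\sum_{j\le k}x_{ij}$.

\begin{lemma}\label{lem:monge}
If $W$ is Monge and $x,y\in\Omega$ satisfy $x[a,k]\le y[a,k]$ for all $a,k$, then $W(x)\le W(y)$.
\end{lemma}

\begin{proof}
Extend $W$ by a zero row and a zero column, and put
\[
D_{ak}:=W_{ak}-W_{a+1,k}-W_{a,k+1}+W_{a+1,k+1}.
\]
Telescoping gives $W_{ij}=\sum_{a\ge i,\,k\ge j}D_{ak}$, so $W(x)=\sum_{a,k}D_{ak}\,x[a,k]$. For $a<m$ we have $D_{ak}\ge0$, by the Monge inequality if $k<n$ and by monotonicity if $k=n$. For $a=m$ we have $x[m,k]=k=y[m,k]$.
\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
At step $k=1,\dots,n$, call an unused item of $P_\ell$ \emph{eligible} if fewer than $U_{k\ell}$ items of $P_\ell$ have been placed. Put the smallest eligible item at position $k$. The items of each $P_\ell$ are taken in increasing order, so with one list and one counter per property the total time is $O(m+np)$. Let $g$ be the matrix that is built. It respects the upper bounds.

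Let $x$ be feasible for the relaxation. We show by induction on $k$ that step $k$ succeeds and that $x[a,k]\le g[a,k]$ for all $a$. Lemma~\ref{lem:monge} then finishes the proof. If some item of $[a]$ is eligible at step $k$, then
\[
x[a,k]\le x[a,k-1]+1\le g[a,k-1]+1=g[a,k].
\]
Suppose that none is. For each $\ell$, either all of $P_\ell\cap[a]$ has been placed, or some item of $P_\ell\cap[a]$ is unused and $U_{k\ell}$ smaller items of $P_\ell$ have been placed. Hence
\[
g[a,k-1]\ge\sum_\ell\min\{|P_\ell\cap[a]|,\,U_{k\ell}\}\ge x[a,k].
\]
For $a=m$ this would say $k-1\ge k$, so step $k$ succeeds. For $a<m$ it gives the required inequality.
\end{proof}

\subsection{Lower and upper bounds}

We use two standard facts. The polytope $\Omega$ has integral vertices, since the incidence matrix of a bipartite graph is totally unimodular \cite{Sch03}. In a bipartite graph with sides of sizes $n\le m$, the Hungarian method finds a maximum-weight matching among those covering the smaller side, or reports that there is none, with $O(n^2m)$ operations \cite{RT12}.

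\begin{proof}[Proof of Theorem~\ref{thm:LU}]
Feasibility gives $L_{n\ell}\le|P_\ell|$ for all $\ell$. Let $i$ be the $r$th smallest item of $P_\ell$. Call $i$ \emph{mandatory} if $r\le L_{n\ell}$, and call $(i,j)$ \emph{allowed} if
\[
L_{j-1,\ell}<r\le U_{j\ell}.
\]
Let $Q$ be the set of points of $\Omega$ that are supported on allowed cells and have row sum $1$ at every mandatory item. It is a face of $\Omega$, so its vertices are rankings.

Every point of $Q$ satisfies \eqref{eq:fair}. Indeed, only the first $U_{k\ell}$ items of $P_\ell$ can have an allowed cell in the top $k$ positions. The first $L_{k\ell}$ items are mandatory and have no allowed cell beyond position $k$.

Conversely, let $x$ be feasible for the relaxation, and put $C_\ell(k):=\sum_{i\in P_\ell}\sum_{j\le k}x_{ij}$. For the $r$th item $i$ of $P_\ell$ define
\[
y_{ij}:=\text{the length of }\ [r-1,r]\cap[C_\ell(j-1),C_\ell(j)].
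\]
Since $L_{n\ell}\le C_\ell(n)\le|P_\ell|$, the columns of $y$ have the same sums as those of $x$, and the row sums are at most $1$, with equality at mandatory items. If $y_{ij}>0$, then $r>C_\ell(j-1)\ge L_{j-1,\ell}$ and $r-1<C_\ell(j)\le U_{j\ell}$, so $(i,j)$ is allowed. Thus $y\in Q$. Moreover,
\[
y[a,k]=\sum_\ell\min\{|P_\ell\cap[a]|,\,C_\ell(k)\}\ge x[a,k],
\]
so $W(y)\ge W(x)$ by Lemma~\ref{lem:monge}. A best vertex of $Q$ is therefore optimal for the relaxation.

To find one, add a bonus larger than $n(\max_{i,j}W_{ij}-\min_{i,j}W_{ij})$ to every cell of a mandatory item, and run the Hungarian method on the allowed cells.
\end{proof}

\section{Discussion and Future Work}\label{sec:disc}

The guarantee \eqref{eq:goal} needs one counter per property and one charging argument. The dynamic program and the hardness results of \cite{CSV18} are separate statements, and we have not revisited them.

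Some questions about running time remain. When $\Delta$ is unbounded, our $O(N)$ bound uses randomness in Step 2. We do not know a deterministic $O(N)$ bound in that regime, and the proof in \cite{CSV18} does not supply one. If the weights are real numbers that can only be compared, our sort takes $O(mn\log(mn))$ comparisons, as does theirs. Finally, Theorem~\ref{thm:LU} does not settle their question of whether (LU) with $\Delta=1$ can be solved in nearly linear time.

\end{document}
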